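\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\cl}{\overline}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\title[Splitting and solvability on convex domains]{Quadratic splitting and solvability for a weighted Monge--Amp\`ere equation on arbitrary convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider $f_r^k\det D^2f=1$ on a convex domain, with $f_r$ positive inside and zero on the boundary. For every convex domain and every $k>-1$, each Alexandrov solution splits off a quadratic form along the lines in the domain. A solution exists exactly when the domain is an epigraph satisfying an integral growth condition. Every solution has a nonnegative asymptotic matrix, and every positive definite matrix belongs to exactly one solution, up to affine functions. For singular matrices, uniqueness holds in the plane and fails from dimension three on.
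\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
By the theorem of J\"orgens, Calabi and Pogorelov \cite{J,Cal,P}, the only convex solutions of $\det D^2u=1$ in $\R^n$ are quadratic. Collins, Tong and Yau \cite{CTY} asked for a Liouville theorem for
\[
 W^k\det D^2\Phi=1\ \text{ in }(0,\infty)^l\times\R^m,\qquad
 W=\sum_{i=1}^l\Phi_{x_i},
\]
with $W=0$ on the boundary. Li, Liu, Ma and Zhang \cite[Theorem~1.1]{LLMZ} proved that for $k>0$ a smooth solution which is $C^1$ up to the boundary splits off a quadratic form in the last $m$ variables. Their Theorem~4.1 gives the same conclusion on polyhedral cones.

We extend this theorem to all convex domains, to weak solutions, and to the whole range $k>-1$. We also determine the domains on which solutions exist. Let $n\ge2$, and write $x=(r,z)$ and $p=(s,\zeta)$ in $\R\times\R^{n-1}$. For a nonempty open convex set $\Omega\ne\R^n$, consider
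\begin{equation}\label{eq}
 f_r>0,\quad f_r^k\det D^2f=1\quad\text{in }\Omega,\qquad
 f_r=0\quad\text{on }\partial\Omega.
\end{equation}
The equation of \cite{CTY} takes this form after a linear change of variables. A \emph{solution} is a finite convex function on $\Omega$ such that $\partial f(\Omega)\subset\HH=\{s>0\}$,
\[
 \int_{\partial f(E)}s^k\,dp=|E|\quad\text{for all Borel sets }E\subset\Omega,
\]
and $\sup_{\partial f(x)}s\to0$ as $x$ tends to any boundary point. Nothing is assumed about $f$ or its other derivatives at the boundary or at infinity.

\begin{theorem}\label{thm:split}
Let $k>-1$ and let $f$ solve \eqref{eq}. Then $\Omega=\{r>h(z)\}$ for a convex function $h:\R^{n-1}\to\R$, and $f\in C^\infty(\Omega)\cap C^{1,\alpha}_{\loc}(\cl\Omega)$. There is a symmetric matrix $A\ge0$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f(h(z),z)=\frac12z^TAz+o(|z|^2)$ as $|z|\to\infty$;
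\item $f-\frac12z^TAz$ is convex, and is affine on every line contained in $\Omega$.
\end{enumerate}
In particular, if $\Omega=\Omega_0\times\R^m$ in coordinates $x=(x',y)$ with $x'=(r,z')$, then
\begin{equation}\label{split}
 f(x',y)=\psi(x')+\tfrac12(y+Bx'+b)^TP(y+Bx'+b),
\end{equation}
where $P>0$, $Be_r=0$, $\psi_r^k\det D^2\psi=1/\det P$ in $\Omega_0$, and $\psi_r=0$ on $\partial\Omega_0$.
\end{theorem}

We call $A$ the \emph{asymptotic matrix} of $f$. For $k\le-1$ no solution is bounded near a boundary point; see Remark~\ref{rem:range}.

Translations, shears $r\mapsto r+\xi\cdot z$, and addition of affine functions of $z$ preserve the equation and the matrix $A$. We may therefore assume
\begin{equation}\label{base}
 h\ge0,\qquad h(0)=0,\qquad f(0)=0,\qquad Df(0)=0.
\end{equation}
Set
\begin{gather*}
 \beta=\frac{2(k+1)}{k+2},\qquad \bar h(R)=\max_{|z|\le R}h(z),\\
 F_A(r,z)=\frac{\det A}{k+2}\Bigl(\frac{(k+1)r_+}{\det A}\Bigr)^{\frac{k+2}{k+1}}+\frac12z^TAz\qquad(A>0).
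\end{gather*}

\begin{theorem}\label{thm:exist}
Let $k>-1$ and $\Omega=\{r>h(z)\}$, with $h\ge0$ convex and $h(0)=0$. Then \eqref{eq} has a solution if and only if
\begin{equation}\label{W}
 \int_1^\infty\frac{\bar h(R)}{R^{1+\beta}}\,dR<\infty.
\end{equation}
In this case each $A>0$ is the asymptotic matrix of exactly one solution $f[h,A]$ satisfying \eqref{base}. If $-1<k\le0$, then \eqref{W} forces $h=0$, and every solution satisfying \eqref{base} is one of the $F_A$.
\end{theorem}

For example, if $q\ge1$, the domain $\{r>|z|^q\}$ carries a solution exactly when $q<\beta$. On $(0,\infty)^l\times\R^m$ with $l\ge2$, solutions exist exactly when $k>0$.

One would like $A$ to determine the solution also when it is singular. This is true in the plane and false in general.

\begin{theorem}\label{thm:sing}
Let $k>0$, and consider solutions satisfying \eqref{base}.
\begin{enumerate}[label=\textup{(\roman*)}]
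\item If $n=2$ and $h\not\equiv0$ satisfies \eqref{W}, exactly one solution has $A=0$.
\item If $n=3$, there is a convex domain with two different solutions having $A=0$.
\end{enumerate}
\end{theorem}

Products with $\R^{n-3}$ give nonuniqueness in every higher dimension. The three theorems classify all solutions on $\Omega_0\times\R^m$ for an arbitrary convex $\Omega_0\subsetneq\R^2$. We do not determine which singular matrices occur on a general domain of dimension $n\ge3$.

\subsection{Half spaces, cones and related results}
Jhaveri and Savin \cite{JS} classified the transport potentials between half spaces whose densities are nonnegative powers of the normal coordinate. For $h=0$ and $k\ge0$, with the gradient image prescribed, this gives the functions $F_A$. Jin and Xiong \cite{JX} treated $\det D^2u=|x_1|^k$ in the plane for all $k>-1$. Jian and Tu \cite{JT} studied the Neumann problem for $k=0$ in a half space. For $k<0$ the weight $s^k$ is not log-concave, so the concavity argument which makes $f_{yy}$ a subsolution in \cite{LLMZ} is unavailable.

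Homogeneous solutions on cones were constructed in \cite{CTY,CF}. Collins and Tong \cite{CT} proved a monotonicity formula which characterizes homogeneous transport maps. Collins, Firester and Tong \cite{CFT} proved a splitting theorem for potentials of degree two between cones with Lebesgue measure. Our domains have no scaling symmetry, and their rescalings at infinity need not converge to cones.

In the plane, \eqref{W} says that a Green potential of $h''$ is finite. This is analogous to the summability condition for the Gibbons--Hawking metrics of Anderson, Kronheimer and LeBrun \cite{AKL}. Widely separated configurations, as in our proof of Theorem~\ref{thm:sing}, were used by Hattori \cite{H} to obtain nonunique tangent cones for such metrics.

\subsection{The proof}
The section estimates of \cite{LLMZ}, which go back to \cite{C92,CM,JS}, show that the gradient image is $\HH$ and that normalized solutions form a precompact family. Let $V$ be the Legendre transform. We prove that $\eta\mapsto\sup V_{\eta\eta}$, for $\eta\perp e_s$, is a quadratic form on the subspace where it is finite. Its dual form is $A$. The comparison functions come from \cite{JT,LLMZ}, and the study of suprema of second differences at infinity follows \cite{CL,LLMZ}.

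The necessity of \eqref{W} rests on the observation that $r$ and $f_r^{k+1}$ solve the same linear equation. Their boundary values are $h$ and $0$. The infimum of their ratio drops at each scale by an amount measured by $h$, and the total drop is finite. The same ratio gives the rigidity for $k\le0$.

Existence and uniqueness follow from an iteration from large scales to small ones, in the manner of Sz\'ekelyhidi \cite{Sz}. Its single step is a compactness argument at $F_A$, as in \cite{JS}. Finally, we compute how one distant edge of $\partial\Omega$ changes the matrix seen at the origin. Infinitely many edges produce a recursion with two different solutions tending to zero.

\subsection{Notation}
We write $(f^{ij})=(D^2f)^{-1}$ and identify $x\in\Omega$ with $p=Df(x)$, so that $s=f_r$. A vector is horizontal if its first component vanishes. The relation $a\simeq b$ means $cb\le a\le Cb$. Constants depend only on $n,k$ in statements about normalized solutions, and may otherwise depend on the solution. We assume $k>-1$ unless stated otherwise.

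\section{Preliminaries}
We recall the estimates for centered sections, identify the domain and its gradient image, and prove a comparison lemma near the boundary.

\subsection{Centered sections}
Let $O\subset\R^n$ and $O'\subset\HH$ be open and convex. Put $\mu=K_0\mathbf 1_O\,dx$ with $K_0>0$, and $\nu=s^k\mathbf 1_{O'}\,dp$. A \emph{pair} consists of functions $U,V:\R^n\to\R\cup\{\infty\}$, finite on $O$ and $O'$ respectively, such that
\begin{gather}
 U(x)=\sup_{p\in O'}\{x\cdot p-V(p)\},\qquad
 V(p)=\sup_{x\in O}\{x\cdot p-U(x)\},\notag\\
 \mu(E)=\nu(\partial U(E)),\qquad \nu(E)=\mu(\partial V(E)),\label{mass}
\end{gather}
and such that $\{U<\infty\}$ and $\{V<\infty\}$ are open. Brenier's theorem \cite{B} gives a pair whenever $O,O'$ are bounded and have equal masses.

\begin{lemma}\label{lem:pair}
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every pair, $U,V\in C^{1,\alpha}_{\loc}(\R^n)$. They are strictly convex on $\cl O$ and $\cl{O'}$, their gradients are inverse homeomorphisms between these sets, and they are smooth in $O$ and $O'$.
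\item Suppose $0\in\partial O$, $U(0)=0$ and $DU(0)=0$. Suppose also that $U(x)+U(-x)\ge1/K$ for $|x|=K$, and that $U\le K$ on a ball of radius $1/K$ in $O$. Then the $C^{1,\alpha}(B_R)$ norms of $U,V$ are at most $C(n,k,K,R)$.
\item Consider pairs with $K_0=1$ satisfying \textup{(b)} with one $K$. If $O_j\to\{r>h\}$ and $O_j'\to\HH$, a subsequence converges to a solution on $\{r>h\}$, in $C^1_{\loc}(\R^n)$ and smoothly in the interior.
\end{enumerate}
\end{lemma}
\begin{proof}
Centered sections exist at all heights by \cite[Lemma~2.4]{LLMZ}. For $k\ge0$, the $C^{1,\alpha}$ regularity and strict convexity are \cite[Lemma~2.3]{LLMZ}. Its proof, applied at interior points, also shows that $U,V$ are finite on $\R^n$. That lemma gives the estimate in (b) in terms of outer radii for the two centered sections of height one at $0$.

Under our hypotheses, $U(x)+U(-x)\ge c|x|-C$ and $V(p)+V(-p)\ge2|p|/K-2K$. If $x$ lies in a centered section, so does $-x/D$, with $D=D(n)$. Adding the two defining inequalities gives $U(x)+D\,U(-x/D)<1+D$. This bounds $|x|$, and the same argument applies to $V$. Interior smoothness and smooth convergence follow from \cite{C90} and Schauder estimates. Since the inverse relation between the gradients passes to the limit, (c) follows.

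Now let $-1<k<0$. The proof of \cite[Lemma~2.3]{LLMZ} uses the form of the densities only through the inequality
\begin{equation}\label{doubling}
 |\partial w(S)|\le C|\partial w(\tfrac12S)|
\end{equation}
for centered sections $S$ of either potential. We verify it. Each density is a multiple of $\ell^q$, with $\ell$ affine and $q\in\{0,k\}$. For any $q>-1$ and any convex body $E\subset\{\ell\ge0\}$,
\begin{equation}\label{power}
 \int_E\ell^q\simeq|E|\bigl(\max_E\ell\bigr)^q.
\end{equation}
After affine normalization we have $w(0)=-1$, $w\ge-C$ and $B_1\subset S=\{w<0\}\subset B_C$. Thus $B_c\subset\partial w(S)$ and $\partial w(\frac12S)\subset B_C$. Let $\tilde\nu$ be the transformed target measure. By \eqref{mass}, and by \eqref{power} for both measures,
\begin{equation}\label{mass2}
 \tilde\nu(\partial w(B_R))\le C_R\,\tilde\nu(\partial w(\tfrac12S))\le C_R\,\tilde\nu(B_c).
\end{equation}
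In particular $\tilde\nu(\partial w(\frac12S))\ge c\,\tilde\nu(B_c)$. H\"older's inequality and \eqref{power}, with a slightly smaller exponent, give $|\partial w(\frac12S)|\ge c$.

Let $w^*$ be the Legendre transform of $w$ and $\sigma_S$ the support function of $S$. Then $w^*\ge\sigma_S$ everywhere, and $w^*\le\sigma_S+C$ on $\partial w(S)$. Fix $p\in\partial w(S)$ with $|p|\ge1$, and let $E$ be the convex hull of $p$ and $B_c$. By convexity, $w^*\le\sigma_S+C$ on $E$. An interior point $p'$ of $\frac12E$ belongs to $\partial w(x)$ for some $x$, and
\[
 w(x)\le w^*(2p')-2w^*(p')\le C.
\]
Hence $|x|\le C$, and \eqref{mass2} gives $\tilde\nu(\frac12E)\le C\tilde\nu(B_c)$. On the other hand, $\tilde\nu(\frac12E)\ge c|p|^{1+k}\tilde\nu(B_c)$ by \eqref{power}. Thus $|p|\le C$, which proves \eqref{doubling}.
\end{proof}

\subsection{The gradient image}
The boundary condition determines both the gradient image and the shape of the domain. The argument adapts \cite[Proposition~2.5]{LLMZ}.

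\begin{proposition}\label{prop:image}
Every solution $f$ is the restriction of the potential $U$ of a pair with $O=\Omega$, $O'=\HH$ and $K_0=1$. Moreover $\Omega=\{r>h(z)\}$ with $h$ finite, and $U(r,z)=f(\max\{r,h(z)\},z)$.
\end{proposition}
\begin{proof}
The $r$ derivative is positive and nondecreasing on upward rays, so these rays never meet $\partial\Omega$. Put $V(p)=\sup_\Omega\{x\cdot p-f\}$ and $\mathcal D=\{V<\infty\}$.

For $p\in\mathcal D$, the function $f-p\cdot x$ has bounded sublevel sets. Otherwise it is nonincreasing in some recession direction of $\Omega$, and so is bounded on a half-infinite cylinder in $\Omega$. Then $\partial f$ is bounded on a thinner cylinder of infinite volume, although $s^k\,dp$ is locally finite. Hence $f-p\cdot x\ge c|x|-C$, and $\mathcal D$ is open.

Let $p=(s,\zeta)\in\mathcal D\cap\HH$. The lower semicontinuous extension of $f-p\cdot x$ has a minimum point $x_0\in\cl\Omega$. Choose $x_j\in\Omega$ tending to $x_0$ along a segment. If $x_0\in\partial\Omega$, then $f(x_j+te_r)-f(x_j)\le st/2$ for a fixed small $t>0$ and all large $j$. This contradicts minimality. Thus $\partial f(\Omega)=O':=\mathcal D\cap\HH$.

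Put $U(x)=\sup_{O'}\{x\cdot p-V\}$, so that $U=f$ in $\Omega$. Convex functions are differentiable almost everywhere, so the equation implies \eqref{mass}. A half-infinite cylinder in $\HH$ has infinite $s^k\,dp$ measure. The cylinder argument, applied to $V$, therefore shows that $\{U<\infty\}$ is open. By Lemma~\ref{lem:pair}, $\mathcal D=\R^n$.

If $DU(x)=p\in\HH$, then $x=DV(p)\in\Omega$. Thus $U_r=0$ outside $\Omega$. Since $U\ge r-V(e_s)$, every vertical line meets $\Omega$. If one such line lay in $\Omega$, then $\partial\Omega$ would contain a vertical line on which $U$ is constant. This contradicts strict convexity.
\end{proof}

From now on $f$ also denotes the extension $U$, and we assume \eqref{base}. The boundary trace is $g(z)=f(h(z),z)=f(0,z)$. Set $S_H=\Omega\cap\{f<H\}$.

\begin{remark}\label{rem:range}
Let $k\le-1$, and suppose a solution is bounded near $x_0\in\partial\Omega$. If $\Omega$ contains a vertical line, the boundary condition makes the closure of $f$ nonincreasing on $x_0+\R_+e_r$. Convexity then gives $f_r\le0$, a contradiction. Otherwise $\Omega$ has an outer normal $\xi$ with $\xi\cdot e_r<0$, and $\mathcal D+\R_+\xi\subset\mathcal D$. Hence the interior of $\mathcal D$ contains a closed ball centered on $\{s=0\}$. As above, its upper half is covered by $\partial f(E)$ for a bounded set $E$. This is impossible, since the half ball has infinite mass.
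\end{remark}

\subsection{Normalization}
Every solution can be rescaled, at every height, into one precompact family.

\begin{lemma}\label{lem:norm}
For each $H>0$ there are $d_H>0$ and $M_H\in GL(n-1)$ with $d_H^{k+2}(\det M_H)^2=H^{n+k}$ such that the solution
\[
 \hat f_H(r,z)=H^{-1}f(d_Hr,M_Hz)
\]
satisfies Lemma~\ref{lem:pair}\textup{(b)} with $K=K(n,k)$. These solutions form a precompact family whose limits are solutions. For $T\ge1$, we have $|M_{TH}^{-1}M_H|\le C$ and $|M_H^{-1}M_{TH}|\le CT$.
\end{lemma}
\begin{proof}
Put $K_H=\{x:f(\pm x)\le H\}$ and $Z_H=\{z:g(\pm z)\le H\}$, and define $d>0$ by $f(d,0)=H$. The convex set $K_H$ contains $\{0\}\times Z_H$ and $[-d,d]\times\{0\}$. If $(r,z)\in K_H$, then $z\in Z_H$, and averaging with $(0,-z)$ gives $|r|\le2d$. Also $(h(z),z)\in K_H$ for $z\in Z_H$, so $h\le2d$ on $Z_H$.

Choose $M_H$ with $B_1\subset M_H^{-1}Z_H\subset B_n$. After rescaling by $d$ and $M_H$, the graph function is at most $2|z|$ on $B_1$, and Lemma~\ref{lem:pair}(b) applies. The mass identities on fixed balls in the two domains give $K_0\simeq1$. We multiply $d$ by a bounded factor to make $K_0=1$.

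Since $\hat V_H\le C$ on $B_1$, we have $\hat f_H\ge|x|-C$ on the rescaled domain. Thus the rescaled graph functions are locally bounded, and Lemma~\ref{lem:pair}(c) applies. The last assertion follows from $Z_H\subset Z_{TH}\subset TZ_H$.
\end{proof}

We call the $\hat f_H$ and their limits \emph{normalized}. They satisfy uniform interior estimates on bounded sets where $s\ge\theta>0$, and they are uniformly strictly convex on bounded subsets of their closed domains. For a normalized solution, put
\[
 \Sigma_\theta=\cl{S_2}\cap\{s\ge\theta\}.
\]
Given $(r,z)\in\Omega$, normalize at the boundary point $(h(z),z)$ with height $f(r,z)-g(z)$. The interior estimates give the invariant bound
\begin{equation}\label{frr}
 (r-h(z))f_{rr}\ge c\,s.
\end{equation}

\subsection{Boundary comparison}
Set $L_\kappa=f^{ij}\partial_{ij}+\frac\kappa s\partial_r$. Differentiating the equation gives
\begin{equation}\label{ident}
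 \begin{gathered}
 L_\kappa(rs)=\kappa+2+(\kappa-k)\frac{rf_{rr}}s,\qquad
 V^{ij}\partial_{p_ip_j}(rs)=k+2,\\
 L_0(s^\gamma)=\gamma(\gamma-k-1)s^{\gamma-2}f_{rr}.
 \end{gathered}
\end{equation}
The next lemma bounds a subsolution by its values away from the boundary, up to a small error. Compare \cite[Lemma~3.3]{LLMZ}.

\begin{lemma}\label{lem:barrier}
Let $f$ be normalized, let $\phi\in C^2(\Omega\cap\cl{S_2})$, and suppose $\phi\le M$ with $M\ge0$. Assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $L_\kappa\phi\ge0$ for some $\kappa\ge\max\{k,0\}$. At $\partial\Omega$, either $\phi\to-\infty$, or $\phi$ is $C^1$ and $\phi_r\ge0$.
\item As a function of $p$, $\phi$ is $C^1$ up to $\partial\HH$ and $V^{ij}\phi_{ij}\ge0$. For $p\in\partial\HH$ and each inner normal $\xi$ of $\Omega$ at $DV(p)$, we have $\xi\cdot D\phi(p)\ge0$.
\end{enumerate}
Then $\sup_{S_1}\phi\le\max_{\Sigma_\theta}\phi_++C\theta M$ for all small $\theta>0$.
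\end{lemma}
\begin{proof}
Fix $x_0\in S_1$ with $s(x_0)<\theta$, and put $p_0=Df(x_0)$. In case (a), let $b$ be $f$ minus its tangent plane at $x_0$, and let $\omega=r+r^2$. In case (b), let $b$ be $V$ minus its tangent plane at $p_0$, and let $\omega=s+s^2$. In both cases $b\ge0$, and $b\ge c_0>0$ on $\cl\Omega\cap\{f=2\}$. Consider
\[
 \Psi=\phi-\frac M{c_0}(b-nrs)+\eps\omega\qquad\text{on }\cl{S_2}\cap\{s\le\theta\}.
\]
We have $L_\kappa b\le n+\kappa$ in case (a), and $V^{ij}b_{ij}=n$ in case (b). By \eqref{ident} and $r\ge0$, the function $\Psi$ is a strict subsolution.

On $\{s=0\}$ we have $b_r\le0$ in case (a), and $\xi\cdot Db=\xi\cdot(x-x_0)\le0$ in case (b). The nonnegative function $rs$ vanishes there. So $\Psi$ increases in the inward direction $e_r$, respectively $\xi$, unless it tends to $-\infty$. Its maximum is therefore attained where $s=\theta$ or $f=2$. At such points $\Psi\le\max_{\Sigma_\theta}\phi_++C\theta M+C\eps$. Since $\phi(x_0)\le\Psi(x_0)$, the lemma follows.
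\end{proof}

The proof is local. It applies to any two nested bounded neighborhoods in $\cl\Omega$ for which the lower bound $b\ge c_0$ holds.

\section{Directional estimates and the asymptotic matrix}
We estimate the horizontal second derivatives of $V$ and pass to a limit at infinity. This gives the matrix $A$ for all $k>-1$, and the splitting for $k\ge0$.

\subsection{Second derivative estimates}
Put $N_H=M_H/\sqrt H$. Since $h\ge0$, every line in $\Omega$ is horizontal. For horizontal $\eta$ and $v$, at corresponding points,
\begin{equation}\label{scaling}
 V_{\eta\eta}=D^2\hat V_H[N_H^T\eta,N_H^T\eta],\qquad
 f_{vv}=D^2\hat f_H[N_H^{-1}v,N_H^{-1}v].
\end{equation}

\begin{lemma}\label{lem:pog}
Let $f$ be normalized. Let $\phi=V_{\eta\eta}$ for a horizontal unit vector $\eta$. Alternatively, if $k\ge0$, let $\phi=f_{vv}$ for the unit direction $v$ of a line in $\Omega$. Then $\phi\le C$ on $S_3$, and for $a\in\R$ and small $\theta$,
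\begin{equation}\label{strip}
 \sup_{S_1}(\phi-a)\le\max_{\Sigma_\theta}(\phi-a)_++C\theta\sup_{S_3}(\phi-a)_+.
\end{equation}
\end{lemma}
\begin{proof}
For $0<\tau\le1$, put $\phi_\tau=\tau^{-2}(V(p+\tau\eta)+V(p-\tau\eta)-2V(p))$. This function satisfies Lemma~\ref{lem:barrier}(b). The differential inequality follows from concavity of $\log\det$, and the boundary inequality from $DV(p\pm\tau\eta)\in\cl\Omega$.

Let $m(H)=\sup_{S_H}\phi_\tau$ for $H\ge1$. In the coordinates of $\hat V_H$, the step $\tau M_H^T\eta/H$ is bounded, and $|N_H|^2\le CH$. Hence $m(H)\le CH/\tau^2$. By the interior estimates and Lemma~\ref{lem:barrier},
\[
 m(H)\le C(\theta)H+C\theta\,m(2H).
\]
Fix $\theta$ with $C\theta\le\frac14$ and iterate. We obtain $m(3)\le C$, independently of $\tau$. Now apply Lemma~\ref{lem:barrier} to $\phi_\tau-a$ and let $\tau\to0$.

For $k\ge0$, the expression $\log\det D^2f+k\log f_r$ is concave in $f$. Hence the second differences of $f$ along $v$ satisfy Lemma~\ref{lem:barrier}(a) with $\kappa=k$. Their rescaled step is bounded, and $|N_H^{-1}|^2\le CH$. The same argument applies.
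\end{proof}

For any solution, \eqref{scaling}, Lemma~\ref{lem:pog} and the interior estimates give
\begin{equation}\label{N}
 \sup_{S_H}V_{\eta\eta}\simeq|N_H^T\eta|^2,\qquad\text{and hence}\qquad
 |N_H^{-1}|\le C\quad(H\ge1).
\end{equation}

\subsection{Limits at infinity}
For horizontal $\eta$, set $Q(\eta)=\sup_{\HH}V_{\eta\eta}\in[0,\infty]$. When it is finite, this supremum is attained in every limit at infinity.

\begin{lemma}\label{lem:limit}
Suppose $H_j\to\infty$, $\hat V_{H_j}\to\hat V$, $\eta_j\to\eta$ and $N_{H_j}^T\eta_j\to\hat\eta$. Then
\begin{equation}\label{Qbound}
 Q(\eta)\le\sup_{S_2}\hat V_{\hat\eta\hat\eta}<\infty,
\end{equation}
where $S_2$ refers to the limit. If $\eta_j=\eta$ for all $j$, then $\hat V_{\hat\eta\hat\eta}\equiv Q(\eta)$ and $\hat V_{\hat\eta}$ is linear on $\HH$.
\end{lemma}
\begin{proof}
Any fixed point lies in $S_{H_j}$ for large $j$. Apply \eqref{strip} to $\hat V_{H_j}$ with $a=0$. Letting $j\to\infty$ and then $\theta\to0$ gives \eqref{Qbound}.

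If $\eta_j=\eta$, then $\hat V_{\hat\eta\hat\eta}\le Q(\eta)$. Take $a=\max_{\Sigma_\theta}\hat V_{\hat\eta\hat\eta}$ in \eqref{strip}. In the limit, $Q(\eta)-a\le C\theta(Q(\eta)-a)$, so $a=Q(\eta)$ for small $\theta$. We have
\[
 \hat V^{ij}(\hat V_{\hat\eta\hat\eta})_{ij}
 =\hat V^{ia}\hat V^{jb}\hat V_{\hat\eta ij}\hat V_{\hat\eta ab}\ge0.
\]
By the strong maximum principle, $\hat V_{\hat\eta\hat\eta}$ is constant. Hence $D^2\hat V_{\hat\eta}=0$, and $D\hat V(0)=0$ gives linearity.
\end{proof}

The set $E=\{Q<\infty\}$ is a subspace, since $\sqrt Q$ is subadditive. By \eqref{N}, the maps $N_H^T|_E$ are bounded. Lemma~\ref{lem:limit} then shows that $Q$ is a positive definite quadratic form on $E$. Define $A\ge0$ by
\[
 z^TAz=\max_{\eta\in E}\{2\eta\cdot z-Q(\eta)\}.
\]

\begin{proposition}\label{prop:A}
The function $f-\frac12z^TAz$ is convex in $\Omega$, and $g(z)=\frac12z^TAz+o(|z|^2)$. If $k\ge0$, then $f-\frac12z^TAz$ is affine on every line in $\Omega$.
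\end{proposition}
\begin{proof}
For a vector $X=(r,z)$,
\[
 D^2f[X,X]=\max_{\xi\in\R^n}\{2\xi\cdot X-V_{\xi\xi}\}\ge z^TAz.
\]
This proves convexity, and also $g(z)\ge\frac12z^TAz$.

\smallskip\noindent\emph{The upper bound.}
By \eqref{N}, $g(z)\le C(1+|z|^2)$, and so $|Dg(z)|\le C(1+|z|)$. Let $t_j\to\infty$ and let $e_j\to e$ be unit vectors. Write $Dg(t_je_j)=t_j\eta_j$ and $H_j=t_j^2$. Then
\begin{equation}\label{fenchel}
 t_j^{-2}g(t_je_j)=e_j\cdot\eta_j-\hat V_{H_j}(0,N_{H_j}^T\eta_j).
\end{equation}
The left side is nonnegative, and $\hat V_{H_j}\ge|p|-C$ on $\cl\HH$. So along a subsequence, $\eta_j\to\eta$, $N_{H_j}^T\eta_j\to\hat\zeta$ and $\hat V_{H_j}\to\hat V$. By \eqref{Qbound}, $\eta\in E$. We may therefore assume $N_{H_j}^T\eta\to\hat\eta$. Then $\hat V_{\hat\eta}(p)=\xi\cdot p$ for a vector $\xi$ with $\xi\cdot\hat\eta=Q(\eta)$.

Put $\pi=\hat\zeta-\hat\eta$. Applying \eqref{Qbound} to the sequence $\eta+t(\eta_j-\eta)$ gives
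\[
 Q(\eta)\le Q(\eta)+2t\,\xi\cdot\pi+Ct^2\qquad(t\in\R).
\]
Hence $\xi\cdot\pi=0$. Integration from $\pi$ to $\hat\zeta$ gives $\hat V(0,\hat\zeta)=\hat V(0,\pi)+\frac12Q(\eta)\ge\frac12Q(\eta)$. The limit of \eqref{fenchel} is thus at most $e\cdot\eta-\frac12Q(\eta)\le\frac12e^TAe$.

\smallskip\noindent\emph{Lines.}
Let $k\ge0$, and let $v$ be the direction of a line in $\Omega$. By \eqref{scaling}, \eqref{N} and Lemma~\ref{lem:pog}, $a_0=\sup_\Omega f_{vv}$ is finite. Choose $H_j\to\infty$ with $\hat f_{H_j}\to\hat f$ and $N_{H_j}^{-1}v\to\hat v$. As in Lemma~\ref{lem:limit}, \eqref{strip} shows that the subsolution $\hat f_{\hat v\hat v}$ of $L_k$ attains the value $a_0$ in the interior. Therefore $\hat f_{\hat v\hat v}\equiv a_0$, and
\[
 \tfrac12v^TAv=\lim_jH_j^{-1}g(\sqrt{H_j}\,v)=\hat f(0,\hat v)=\tfrac12a_0.
\]
Thus $v^TAv\le f_{vv}\le a_0=v^TAv$.
\end{proof}

\section{Growth of the boundary and quadratic splitting}
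By \eqref{ident}, the functions $r$ and $\sigma=s^{k+1}$ both satisfy $L_0\phi=0$. We compare them to prove the necessity of \eqref{W} and to treat the case $k\le0$.

\begin{lemma}\label{lem:hopf}
Let $f$ be normalized. Let $\phi\ge0$ be continuous on $\cl{S_4}$, with $L_0\phi=0$ in $S_4$. For small $\theta$,
\begin{equation}\label{hopf}
 \inf_{S_1}\frac\phi\sigma\ge c(\theta)\max_{\Sigma_\theta}\phi.
\end{equation}
If also $\phi=h(z)$ on $\partial\Omega$, then $\phi\ge c\,\bar h(c_1)\,\sigma$ in $S_1$, where $c,c_1>0$ depend only on $n,k$.
\end{lemma}
\begin{proof}
Put $a=\min_{\Sigma_\theta}\phi/\sigma$. The function $a-(\phi+\eps)/\sigma$ is annihilated by $L_{2k+2}$, is at most $a$, and tends to $-\infty$ at $\partial\Omega$. By Lemma~\ref{lem:barrier}, it is at most $C\theta a\le a/2$ in $S_1$. Let $\eps\to0$. The interior Harnack inequality gives \eqref{hopf}.

Let $z_1$ maximize $h$ on $\{|z|\le c_1\}$, with $|z_1|=c_1$. A subgradient of $h$ at $z_1$ is a nonnegative multiple of $z_1$. Hence $h\ge\bar h(c_1)$ on $B_{c_1}(2z_1)$. Put $x_0=(h(2z_1),2z_1)$, and fix $c_1$ so small that $G=\Omega\cap B_{c_1}(x_0)\subset S_1$.

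Let $b$ be $f$ minus its tangent plane at $x_0$. Then $L_0b=n$, and $b\ge c_0$ on $\cl\Omega\cap\partial B_{c_1}(x_0)$. Fix $0<\gamma<\min\{1,k+1\}$. By \eqref{frr} and \eqref{ident}, $L_0(s^\gamma)\le-c$ in $G$. The maximum principle gives
\[
 \phi\ge\bar h(c_1)\bigl(1-b/c_0-Cs^\gamma\bigr)\quad\text{in }G.
\]
Thus $\phi(x_0+c_2e_r)\ge\frac12\bar h(c_1)$ for a small uniform $c_2>0$. This point lies in $\Sigma_\theta$ for a uniform $\theta$, and \eqref{hopf} applies.
\end{proof}

For a general solution, put $\lambda(H)=\inf_{S_H}r/\sigma$ and $\Delta_H=(\det N_H)^2$. Mark the normalized variables with hats. Lemma~\ref{lem:norm} gives
\begin{equation}\label{ratio}
 d_H=H^{\beta/2}\Delta_H^{-\frac1{k+2}},\qquad
 \frac{\hat r}{\hat\sigma}=\Delta_H\frac r\sigma,\qquad
 \lambda(H)\Delta_H\le C.
\end{equation}

\begin{proposition}\label{prop:nec}
If a solution exists, then \eqref{W} holds.
\end{proposition}
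\begin{proof}
Let $H\ge1$. Apply Lemma~\ref{lem:hopf} to $\hat f_H$ and $\phi=\hat r-\lambda(4H)\Delta_H\hat\sigma$. The normalized graph function is $h(M_Hz)/d_H$, and $M_HB_{c_1}\supset B_{c\sqrt H}$ by \eqref{N}. Using \eqref{ratio}, we obtain
\[
 \lambda(H)-\lambda(4H)\ge\frac{c\,\bar h(c\sqrt H)}{\Delta_Hd_H}
 \ge c\,\lambda(H)^{1-\frac1{k+2}}\,\frac{\bar h(c\sqrt H)}{H^{\beta/2}}.
\]
By concavity of $t^{1/(k+2)}$,
\[
 H^{-\beta/2}\,\bar h(c\sqrt H)\le C\Bigl(\lambda(H)^{\frac1{k+2}}-\lambda(4H)^{\frac1{k+2}}\Bigr).
\]
Summing over $H=4^j$ proves \eqref{W}.
\end{proof}

For $k\le0$, the ratio $r/\sigma$ also has an upper barrier.

\begin{proposition}\label{prop:neg}
If $-1<k\le0$, then $h=0$ and $f=F_A$ for some $A>0$.
\end{proposition}
\begin{proof}
Here $\beta\le1$, and $\bar h(R)/R$ is nondecreasing. So \eqref{W} forces $h=0$.

For a normalized solution we have $rs\le C\sigma$ in $S_1$, and $L_0(rs)\ge2$. Hence, for large $\Lambda$, the function $\Psi=f+\Lambda\sigma-\frac n2rs$ satisfies $\Psi\ge f$ and $L_0\Psi\le0$ in $S_1$. On the $r$ axis, $f\le rs$, so $\Psi\le C\sigma$. If $\phi\in C(\cl{S_1})$, $L_0\phi=0$ and $\phi=0$ on $\{r=0\}$, the maximum principle therefore gives
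\begin{equation}\label{upper}
 \phi\le C\sigma\sup_{S_1}|\phi|\quad\text{on }S_1\cap\{z=0\}.
\end{equation}
Take $\phi=\hat r$, and evaluate at a fixed point of the original axis. By \eqref{ratio} and \eqref{N}, we get $\Delta_H\simeq1$ for large $H$.

Let $\lambda_\infty=\lim_{H\to\infty}\lambda(H)$ and $\phi_H=\hat r-\lambda_\infty\Delta_H\hat\sigma$. Then $0\le\phi_H\le\hat r$, and $\inf_{S_1}\phi_H/\hat\sigma\to0$. By \eqref{hopf}, $\phi_H\to0$ on each $\Sigma_\theta$. Since $\hat r\le C\hat s^\alpha$, it follows that $\sup_{S_1}\phi_H\to0$. Now \eqref{upper} shows that $r-\lambda_\infty\sigma$ vanishes on the axis. By the strong maximum principle it vanishes identically.

Thus $r=\lambda_\infty f_r^{k+1}$. Hence $f$ is the sum of a multiple of $r^{(k+2)/(k+1)}$ and $g(z)$, with $\det D^2g$ constant. By \cite{J,Cal,P}, $g$ is quadratic.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:split}]
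Propositions~\ref{prop:image}, \ref{prop:A} and~\ref{prop:neg} give everything except \eqref{split}. The nonnegative matrix $D^2f-\diag(0,A)$ has zero diagonal entries in the $y$ directions, so its $y$ columns vanish. Hence $D_yf=P(y+Bx'+b)$, where $P=D^2_yf>0$ is constant and $Be_r=0$. Integration in $y$ gives \eqref{split}. Finally, $\psi_r=f_r$ and $\det D^2f=\det P\det D^2\psi$.
\end{proof}

\section{Existence and uniqueness}
In this section $k>0$. We compare two solutions which are close to $F=F_I$ and iterate the comparison over many scales. Set
\[
 f^t(r,z)=t^{-1}f(t^{\beta/2}r,t^{1/2}z),\quad
 h^t(z)=t^{-\beta/2}h(t^{1/2}z),\quad
 D_t=\{r<t^{\beta/2},\ |z|<t^{1/2}\}.
\]
Let $\mathcal G$ be the group of matrices $\diag(d,M)$ with $d>0$ and $d^{k+2}(\det M)^2=1$. The operations $f\mapsto f^t$ and $f\mapsto f\circ G$, $G\in\mathcal G$, commute. They preserve the equation and \eqref{W}. Also $F^t=F$ and $F\circ G=F_{M^TM}$.

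A \emph{local solution} with graph function $h$ is a convex function $f\in C^1(D_1)$ which solves the equation smoothly in $\{r>h\}$ and has $f_r=0$ in $\{r\le h\}$. Here $h$ is convex on $\R^{n-1}$, $h\ge0$ and $h(0)=0$. The letter $\ell$ denotes affine functions of $z$.

\subsection{One step}
Up to an element of $\mathcal G$ and an affine function, the distance between two such solutions decreases at a smaller scale.

\begin{lemma}\label{lem:step}
There are $\tau,\eps\in(0,\frac18)$ and $K$, depending on $n,k$, with the following property. Let $f,\tilde f$ be local solutions, and let $0<\delta\le\eps$. Suppose that on $D_1$,
\[
 |f-F|\le\eps,\qquad h,\tilde h\le\eps,\qquad
 |\tilde f-f|\le\delta,\qquad|\tilde h-h|\le\eps\delta.
\]
Then there are $\ell$ and $G\in\mathcal G$ with $|G-I|\le K\delta$ and $|(\tilde f\circ G)^\tau-f^\tau-\ell|\le\delta/2$ on $D_1$.
\end{lemma}
\begin{proof}
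Consider sequences satisfying the hypotheses with $\eps_j\to0$. It suffices to prove the conclusion along a subsequence, with universal $\tau$ and $K$. By the interior estimates, $f_j,\tilde f_j\to F$ smoothly in $D_1\cap\{r>0\}$. Along a subsequence, $u_j=(\tilde f_j-f_j)/\delta_j$ converges smoothly there to a function $u$ with $|u|\le1$.

\smallskip\noindent\emph{Convergence at the boundary.}
On $\{r\ge h_j\}$, put
\[
 \phi_j=\delta_j^{-1}\bigl(\tilde f_j(r+\eps_j\delta_j,z)-f_j(r,z)\bigr).
\]
Let $L$ be the operator $L_k$ of $f_j$. By concavity, $L\phi_j\ge0$. Also $\partial_r\phi_j\ge0$ on the graph, and $\phi_j-u_j\to0$ locally uniformly. Below the graph, $u_j$ is nondecreasing in $r$. We apply the local form of Lemma~\ref{lem:barrier}, and let $j\to\infty$ and then $\theta\to0$. Exchanging $f_j$ and $\tilde f_j$ as well, we obtain
\begin{equation}\label{hartogs}
 \limsup_j\,\sup_{D_t}|u_j|\le\sup_{D_{2t}\cap\{r>0\}}|u|\qquad(0<t\le\tfrac18).
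\end{equation}

\smallskip\noindent\emph{The limit equation.}
On compact subsets of $D_1$, the change of variables $p=Df_j(x)$ gives
\begin{equation}\label{thin}
 |\{0<s<\theta\}|\le C\theta^{k+1},\qquad
 \int_{\{0<s<\theta\}}\tr(D^2f_j)^{-1}\,dx\le C\theta^k.
\end{equation}
For the second bound we used that the Laplacian of the Lipschitz convex Legendre transform has locally bounded mass.

Let $0\le\xi\in C_c^\infty(D_1)$ satisfy $\xi_r=0$ near $\{r=0\}$. Let $\chi$ be a smooth cutoff equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Since $L=\partial_a(f_j^{ab}\partial_b)$ and $f_j^{ab}s_a\partial_b=\partial_r$,
\[
 \int\chi\Bigl(\frac s\theta\Bigr)(\xi L\phi_j-\phi_jL\xi)\,dx
 =-\frac1\theta\int\chi'\Bigl(\frac s\theta\Bigr)(\xi\,\partial_r\phi_j-\phi_j\xi_r)\,dx.
\]
For fixed $j$ the right side is $O(\theta^k)$. Hence $\int\phi_jL\xi\,dx\ge0$. By \eqref{thin} we can let $j\to\infty$. Exchanging the two solutions gives the opposite inequality. In the coordinates $(s,z)$ of $F$, where $r=s^{k+1}/(k+1)$, the result is
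\[
 \int_{\{s>0\}}u\,(\xi_{ss}+s^k\Delta_z\xi)\,ds\,dz=0.
\]
Thus the mollifications of $u$ in $z$ satisfy $u_{ss}=-s^k\Delta_zu$ and $u_s(0,z)=0$ classically. With cutoffs independent of $s$ near $s=0$, the Caccioppoli inequality bounds $\int(u_s^2+s^k|D_zu|^2)$ locally by $C\int s^ku^2$. It also applies to every $z$ derivative. By Sobolev embedding, all $z$ derivatives of $u$ are therefore bounded in $D_{1/2}\cap\{r>0\}$.

Integrate the equation twice in $s$ and expand $u(0,z)$. We obtain $\ell$ and a symmetric matrix $B$, both bounded in terms of $n,k$, such that
\begin{equation}\label{taylor}
 \Bigl|u-\ell-z^TBz+\frac{2\tr B}{(k+1)(k+2)}s^{k+2}\Bigr|\le C_0t^{3/2}
 \quad\text{in }D_t\cap\{r>0\},\quad t\le\tfrac12.
\end{equation}

\smallskip\noindent\emph{The correction.}
Put $\hat B=\diag(-\frac{2\tr B}{k+2},B)$ and $G_j=\exp(-\delta_j\hat B)\in\mathcal G$. The functions $(\tilde f_j\circ G_j-\delta_j\ell-f_j)/\delta_j$ are bounded in $D_{1/2}$. In the interior they converge to $u-\ell-\hat Bx\cdot DF$, which is the function estimated in \eqref{taylor}.

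The Lipschitz const of $\tilde h_j$ on $B_{3/4}$ is $O(\eps_j)$. So composition with $G_j$ changes the graph function by $O(\eps_j\delta_j)$. The proof of \eqref{hartogs} therefore applies to the corrected functions. It remains to choose $\tau$ with $C_0(2\tau)^{3/2}<\tau/2$.
\end{proof}

\subsection{Iteration}
Write $[\phi]=\inf_\ell\sup_{D_{1/2}}|\phi-\ell|$. Condition \eqref{W} makes the errors in the iteration summable.

\begin{proposition}\label{prop:iter}
There are $\eps_1,C>0$ with the following property. Let $0<t\le1$ and $0<\delta\le\eps_1$. Let $\tilde f$ be a local solution whose graph function $h$ satisfies
\[
 J=\int_{\sqrt t}^4\bar h(R)R^{-1-\beta}\,dR\le\eps_1.
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $|\tilde f-F|\le\delta$ on $D_1$, then $[\tilde f^t-F]\le C(\delta+J)$.
\item Let $f$ be a local solution with the same graph function, such that $|f^{t'}-F|\le\eps_1$ on $D_1$ for $t\le t'\le1$. If $|\tilde f-f|\le\delta$ on $D_1$, then $[\tilde f^t-f^t]\le C\delta$.
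\end{enumerate}
\end{proposition}
\begin{proof}
In case (i), put $f=F$. Consider the indices with $t_j=\tau^j\ge t$, and let $\mu_j=\max_{|z|\le2}h^{t_j}$. Then $\sum\mu_j\le CJ$. For $G\in\mathcal G$ near $I$, the graph function of $(\tilde f\circ G)^{t_j}$ is at most $2\mu_j$ on $B_1$. There it differs from $h^{t_j}$ by at most $C_1|G-I|\mu_j$.

Put $\vartheta=2$ in case (i), and $\vartheta=6C_1K\delta$ in case (ii). Define
\[
 \delta_0=\delta+\eps^{-1}\vartheta\mu_0,\qquad
 \delta_{j+1}=\tfrac12\delta_j+\eps^{-1}\vartheta\mu_{j+1}.
\]
Then $\Theta=\sum\delta_j\le2\delta+C\vartheta J$. If $\eps_1$ is small, then $\Theta\le\eps$, and $\Theta\le3\delta$ in case (ii).

We construct $G_j\in\mathcal G$ and $\ell_j$ such that
\[
 |G_j-I|\le2K\sum_{i<j}\delta_i,\qquad
 |(\tilde f\circ G_j)^{t_j}-\ell_j-f^{t_j}|\le\delta_j\quad\text{on }D_1.
\]
Start with $G_0=I$ and $\ell_0=0$. At step $j$, in both cases, the two graph functions differ by at most $\vartheta\mu_j\le\eps\delta_j$. So Lemma~\ref{lem:step} gives $G_{j+1}$ and $\ell_{j+1}$.

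At the last index, $t_j\simeq t$. Removing $G_j$ changes the estimate on $D_{1/2}$ by at most $C|G_j-I|$, since $f^{t_j}$ has a uniform local Lipschitz bound. Hence $[\tilde f^t-f^t]\le C\Theta$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:exist}]
By Propositions~\ref{prop:nec} and~\ref{prop:neg}, we may assume that $k>0$ and that \eqref{W} holds. Using $\mathcal G$, we take $A=I$. Put $J(H)=\int_{\sqrt H}^\infty\bar h(R)R^{-1-\beta}\,dR$. As $H\to\infty$, we have $J(H)\to0$ and $h^H\to0$.

\smallskip\noindent\emph{Uniqueness.}
Let $f$ have asymptotic matrix $I$, so that $Q(\eta)=|\eta|^2$. By \eqref{N}, $N_H$ and $N_H^{-1}$ are bounded. So $f^H$ and $\hat f_H$ differ by an element of a compact subset of $\mathcal G$. By Lemma~\ref{lem:limit}, the Legendre transform of any limit of $f^H$ has the form $\Psi(s)+\frac12|\zeta|^2+s\,b\cdot\zeta$ on $\HH$. The limit domain is $\{r>0\}$, so $b=0$. The equation determines $\Psi$, and hence $f^H\to F$.

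Let $\tilde f$ be another such solution, and fix a large $H$. Apply Proposition~\ref{prop:iter}(ii) to $f^T$ and $\tilde f^T$ with $t=H/T$. This gives
\[
 [\tilde f^H-f^H]\le C\sup_{D_1}|\tilde f^T-f^T|\longrightarrow0\qquad(T\to\infty).
\]
Thus $\tilde f-f$ is affine, and it vanishes by \eqref{base}.

\smallskip\noindent\emph{Existence.}
For large $T$, let $U_T$ be the potential of the pair with
\[
 O=\{h^T(z)<r<2,\ |z|<2\},\qquad O'=(0,s_T)\times B_2,
\]
where $s_T$ is chosen to make the masses equal. Normalize by $U_T(0)=0$. By uniqueness and stability of Brenier potentials, $U_T\to F$ in $C^1(\cl{D_1})$. The graph over $B_1$ is mapped into $\partial O'$ and close to $\{0\}\times B_1$, hence into $\{s=0\}$. Since $\partial_rU_T$ is nonnegative and nondecreasing in $r$, $U_T$ is a local solution.

Subtract the tangent plane at $0$ and put $f_T=(U_T)^{1/T}$. By Proposition~\ref{prop:iter}(i), for every large $H$,
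\begin{equation}\label{down}
 \limsup_{T\to\infty}\,[(f_T)^H-F]\le CJ(H).
\end{equation}
The affine functions in \eqref{down} tend to zero with $J(H)$, because $F\in C^1$ and $f_T$ is convex with zero value and gradient at $0$. So at one large height the hypotheses of Lemma~\ref{lem:pair}(b) hold uniformly in $T$. The rescaled domains exhaust $\Omega$ and $\HH$. By Lemma~\ref{lem:pair}(c), a subsequence of $f_T$ converges to a solution $f$ on $\Omega$. By \eqref{down}, $f^H\to F$ on $D_{1/2}$, so its asymptotic matrix is $I$.
\end{proof}

The existence argument also gives a convergence criterion.

\begin{corollary}\label{cor:conv}
Let $A>0$, and let $h^\sharp$ satisfy \eqref{W}. Let $f_i$ be solutions satisfying \eqref{base}, with graph functions $h_i\to h$. Suppose $T_i\to\infty$ and $f_i^{T_i}\to F_A$ locally uniformly. Suppose also that $h_i\le h^\sharp$ on balls $B_{R_i}$ with $R_i^2/T_i\to\infty$. Then $f_i\to f[h,A]$ locally uniformly.
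\end{corollary}
\begin{proof}
Take $A=I$. Proposition~\ref{prop:iter}(i) gives \eqref{down} for the sequence $f_i$, with $J$ computed from $h^\sharp$. As above, every subsequence has a further subsequence converging to a solution with asymptotic matrix $I$. This solution is unique.
\end{proof}

\section{Singular asymptotic matrices}
Let $k>0$. We use the partial Legendre transform $w(s,z)=\inf_r\{f(r,z)-rs\}$, $s\ge0$. It satisfies $-w_s=r$, and $D_z^2w$ is the Schur complement of $f_{rr}$ in $D^2f$. Hence
\begin{equation}\label{partial}
 \begin{gathered}
 w_{ss}+s^k\det D_z^2w=0,\qquad D^2_zw>0\qquad(s>0),\\
 -w_s(0,z)=h(z),\qquad\lim_{s\to\infty}(-w_s)=\infty.
 \end{gathered}
\end{equation}
Conversely, let $w$ be a smooth solution of \eqref{partial} with $w$ and $w_s$ continuous up to $s=0$. Then $(s,z)\mapsto(-w_s,z)$ is a homeomorphism onto $\cl\Omega$. The function $f=\sup_{s\ge0}\{rs+w\}$ solves \eqref{eq} and has boundary trace $w(0,\cdot)$.

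\subsection{The plane}
For $n=2$ the equation in \eqref{partial} is linear.

\begin{proof}[Proof of Theorem~\ref{thm:sing}\textup{(i)}]
Put $w_0=\frac12z^2-\frac{s^{k+2}}{(k+1)(k+2)}$. Adding $w_0$ to $w$ preserves \eqref{partial} and increases $A$ by one. Uniqueness for $A=0$ therefore follows from uniqueness for $A=1$.

Now let $w$ correspond to $f[h,1]$, and put $u=w-w_0$. By Theorem~\ref{thm:split}, $u_{zz}\ge0$, and $u_{zz}$ solves the same linear equation. If $u_{zz}\equiv0$, then $h=-u_s(0,\cdot)$ is affine, which is excluded. So $u_{zz}>0$ by the strong maximum principle. The limit of $-u_s$ as $s\to\infty$ equals that of $-u/s$. It is concave in $z$ and lies above the unbounded nonnegative function $h$, so it is identically $+\infty$. Thus $u$ satisfies \eqref{partial} and gives a solution with $A=0$.
\end{proof}

\subsection{A distant edge}
Let $n=3$, and put $q=1/(k+2)$ and $b=k/(k+2)=\beta-1$. The function
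\[
 \Gamma(s,y)=(y^2+\rho^2)^{-b/2},\qquad \rho=\tfrac2{k+2}s^{(k+2)/2},
\]
solves $\Gamma_{ss}+s^k\Gamma_{yy}=0$, since $s^{-k}\partial_s^2=\partial_\rho^2+\frac b\rho\partial_\rho$. Moreover $-\Gamma_s$ is a positive multiple of $\rho^{1+b}(y^2+\rho^2)^{-1-b/2}$. As $s\to0$ it converges to a point mass at $y=0$, of some size $\gamma>0$. Define
\[
 Y(s,y)=\frac{|y|^{2-b}}{(1-b)(2-b)}-\gamma sy_+-\int_0^s(s-t)t^k\Gamma(t,y)\,dt.
\]
Differentiating twice in $y$ in the sense of distributions, we obtain
\begin{equation}\label{Y}
 Y_{yy}=\Gamma,\qquad Y_{ss}+s^kY_{yy}=0,\qquad -Y_s(0,y)=\gamma y_+.
\end{equation}
With this function we compute the effect of one edge far from the origin.

\begin{lemma}\label{lem:edge}
Let $h$ be convex with $0\le h\le C|z|$, and let $m,a_1,a_2>0$. Put
\[
 e_R(z)=\gamma mR^{\beta-1}(z_1-R)_+,\qquad
 A=\diag(a_1,a_2),\qquad A'=\diag(a_1+ma_2^{-q},a_2).
\]
Then $f[h+e_R,A]\to f[h,A']$ locally uniformly as $R\to\infty$.
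\end{lemma}
\begin{proof}
By \eqref{Y}, the function
\[
 w=\frac12z^TAz-\frac{a_1a_2s^{k+2}}{(k+1)(k+2)}+ma_2^{-q}\,Y(a_2^qs,z_1-1)
\]
satisfies \eqref{partial} with graph function $e_1$. Its trace is $\frac12z^TAz+O(|z|^{2-b})$ at infinity, so up to an affine function of $z$ it represents $f[e_1,A]$. Near the origin $e_1=0$, and $D^2_zw$ is continuous with $D_z^2w(0,0)=A'$. Hence $f[e_1,A]^t\to F_{A'}$ as $t\to0$.

Let $R_i\to\infty$ and $f_i=f[h+e_{R_i},A]$. Then $f_i^{R_i^2}=f[h^{R_i^2}+e_1,A]$. Since $\beta>1$, these graph functions converge to $e_1$. They are bounded by $C|z|$, which satisfies \eqref{W}. Each of these solutions is asymptotic to $F_A$. So Corollary~\ref{cor:conv}, applied at sufficiently large heights, gives $f_i^{R_i^2}\to f[e_1,A]$.

Choose $t_i\to0$ so slowly that $T_i=t_iR_i^2\to\infty$ and $f_i^{T_i}\to F_{A'}$. On $B_{R_i}$ the graph function of $f_i$ equals $h$. A second application of Corollary~\ref{cor:conv} gives $f_i\to f[h,A']$.
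\end{proof}

\subsection{Nonuniqueness}
We add edges alternately in the directions $z_1$ and $z_2$.

\begin{proof}[Proof of Theorem~\ref{thm:sing}\textup{(ii)}]
\emph{The recursion.} We first find $m_j>0$ and two positive sequences $a_j,\tilde a_j\to0$, with $a_0\ne\tilde a_0$, such that
\begin{equation}\label{rec}
 a_j=a_{j+2}+m_ja_{j+1}^{-q},\qquad
 \tilde a_j=\tilde a_{j+2}+m_j\tilde a_{j+1}^{-q}.
\end{equation}
Set
\[
 y_j=(-1)^j\Bigl(\frac{\log2}{1-q}+q^{-j}\Bigr),
 \qquad\text{so that}\qquad y_j+qy_{j+1}=(-1)^j\log2.
\]
We take $a_0=a_1=1$ and maintain $a_j/\tilde a_j=e^{y_j}$. Suppose the terms up to index $j+1$ are defined. Put $P_j=a_ja_{j+1}^q$ and $\tilde P_j=\tilde a_j\tilde a_{j+1}^q$. Their ratio is $2$ for even $j$ and $\frac12$ for odd $j$. Define $t_j\in(0,1)$ and $m_j$ by
\[
 \frac{1-t_j/2}{1-t_j}=\exp(q^{-j-2}-q^{-j}),\qquad
 m_j=t_j\min\{P_j,\tilde P_j\}.
\]
Put $a_{j+2}=a_j(1-m_j/P_j)$ and $\tilde a_{j+2}=\tilde a_j(1-m_j/\tilde P_j)$. These numbers are positive, satisfy \eqref{rec}, and have ratio $e^{y_{j+2}}$. Each factor in parentheses is at most $1-t_j/2$, and $t_j\to1$. Hence both sequences tend to zero.

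Let $A_j=\diag(a_j,a_{j+1})$ for even $j$, and $A_j=\diag(a_{j+1},a_j)$ for odd $j$. Define $\tilde A_j$ in the same way.

\smallskip\noindent\emph{The domain.}
Fix a small $\eps>0$. Put $h_0=0$ and
\[
 h_{j+1}=h_j+\gamma m_jR_j^{\beta-1}(z_{i(j)}-R_j)_+,
\]
where $i(j)=1$ for even $j$ and $i(j)=2$ for odd $j$. Write $f_j=f[h_j,A_j]$ and $\tilde f_j=f[h_j,\tilde A_j]$.

We choose the radii inductively. Once $h_j$ is fixed, Theorem~\ref{thm:split}(i) gives $\rho_j\ge j+1$, larger than the earlier $\rho_i$, such that
\[
 f_j(0,z)\le|A_j|\rho_j^2,\qquad
 \tilde f_j(0,z)\le|\tilde A_j|\rho_j^2\qquad(|z|=\rho_j).
\]
By Lemma~\ref{lem:edge} and \eqref{rec}, we can then choose $R_j>\rho_j$ so large that
\[
 |f_{j+1}-f_j|+|\tilde f_{j+1}-\tilde f_j|\le2^{-j}\eps\quad\text{on }\cl{B_{\rho_j}}.
\]

The functions $h_j$ stabilize on bounded sets, so they have a finite convex limit $h$. The sequences $f_j$ and $\tilde f_j$ converge locally uniformly to functions $f$ and $\tilde f$. On $B_1$ they stay within $2\eps$ of $F_{A_0}$ and $F_{\tilde A_0}$. For small $\eps$, Lemma~\ref{lem:pair}(c) shows that $f$ and $\tilde f$ are solutions on $\{r>h\}$ satisfying \eqref{base}. They are different, because $A_0\ne\tilde A_0$.

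Finally, $f(0,z)\le|A_j|\rho_j^2+2\eps$ for $|z|=\rho_j$, and $A_j\to0$. By Theorem~\ref{thm:split}(i), the asymptotic matrix of $f$ is zero. The same holds for $\tilde f$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKL} M.~T. Anderson, P.~B. Kronheimer and C.~LeBrun, \emph{Complete Ricci-flat K\"ahler manifolds of infinite topological type}, Comm. Math. Phys. 125 (1989), 637--642.
\bibitem{B} Y.~Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991), 375--417.
\bibitem{C90} L.~A. Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation}, Ann. of Math. 131 (1990), 135--150.
\bibitem{C92} L.~A. Caffarelli, \emph{Boundary regularity of maps with convex potentials}, Comm. Pure Appl. Math. 45 (1992), 1141--1151.
\bibitem{CL} L.~A. Caffarelli and Y.~Y. Li, \emph{A Liouville theorem for solutions of the Monge--Amp\`ere equation with periodic data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21 (2004), 97--120.
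\bibitem{CM} L.~A. Caffarelli and R.~J. McCann, \emph{Free boundaries in optimal transport and Monge--Amp\`ere obstacle problems}, Ann. of Math. 171 (2010), 673--730.
\bibitem{Cal} E.~Calabi, \emph{Improper affine hyperspheres of convex type and a generalization of a theorem by K.~J\"orgens}, Michigan Math. J. 5 (1958), 105--126.
\bibitem{CF} T.~C. Collins and B.~Firester, \emph{On a general class of free boundary Monge--Amp\`ere equations}, arXiv:2508.05551.
\bibitem{CFT} T.~C. Collins, B.~Firester and F.~Tong, \emph{Optimal regularity of optimal transport and degenerations of convex cones}, arXiv:2609.37847.
\bibitem{CT} T.~C. Collins and F.~Tong, \emph{Boundary regularity of optimal transport maps on convex domains}, arXiv:2507.05395.
\bibitem{CTY} T.~C. Collins, F.~Tong and S.-T. Yau, \emph{A free boundary Monge--Amp\`ere equation and applications to complete Calabi--Yau metrics}, arXiv:2402.10111.
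\bibitem{H} K.~Hattori, \emph{The nonuniqueness of the tangent cones at infinity of Ricci-flat manifolds}, Geom. Topol. 21 (2017), 2683--2723.
\bibitem{JS} Y.~Jhaveri and O.~Savin, \emph{On the regularity of optimal transports between degenerate densities}, Arch. Ration. Mech. Anal. 245 (2022), 819--861.
\bibitem{JT} H.~Jian and X.~Tu, \emph{A Liouville theorem for the Neumann problem of the Monge--Amp\`ere equation}, J. Funct. Anal. 284 (2023).
\bibitem{JX} T.~Jin and J.~Xiong, \emph{A Liouville theorem for solutions of degenerate Monge--Amp\`ere equations}, Comm. Partial Differential Equations 39 (2014), 306--320.
\bibitem{J} K.~J\"orgens, \emph{\"Uber die L\"osungen der Differentialgleichung $rt-s^2=1$}, Math. Ann. 127 (1954), 130--134.
\bibitem{LLMZ} J.~Li, Y.~Liu, X.-N. Ma and D.~Zhang, \emph{Quadratic splitting for a weighted Monge--Amp\`ere equation on $(0,\infty)^l\times\R^m$}, arXiv:2611.24760.
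\bibitem{P} A.~V. Pogorelov, \emph{On the improper convex affine hyperspheres}, Geom. Dedicata 1 (1972), 33--46.
\bibitem{Sz} G.~Sz\'ekelyhidi, \emph{Uniqueness of some Calabi--Yau metrics on $\mathbf C^n$}, arXiv:1906.11107.
\end{thebibliography}
\end{document}
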